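\documentclass{llncs}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\renewcommand{\Pr}{{\bf Pr}}
\newcommand{\E}{{\bf E}}
\newcommand{\ov}{\operatorname{ov}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Tight Bounds for the Estimation of the Number of Defective Items at Every Accuracy and Confidence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Among $n$ items, an unknown set $I$ is defective. A group test reveals whether a chosen set of items meets $I$. We study non-adaptive randomized algorithms that, with probability at least $1-\delta$, return a number between $|I|$ and $\alpha|I|$. For constant $\delta$ and $\alpha=1+\Omega(1)$, the optimal number of tests is known to be $\Theta(\log n/\log\alpha)$.

We determine the optimal number of tests, up to an absolute constant factor, for all $1<\alpha\le n$ and $0\le\delta\le1/3$. For example, for $\alpha=1+\eps\le2$ it is $\Theta(k\log(1+n/k))$, where $k=\eps^{-2}\log(1/\delta)$.

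We also find the leading constant, both when $\alpha\to1$ and when $\alpha\to\infty$. A key step shows that overlapping tests never carry more Fisher information than disjoint tests of the same sizes.
\end{abstract}

\section{Introduction}

In group testing, a set $X$ of $n$ items contains an unknown set $I$ of defective items. A {\it test} is a set $Q\subseteq X$. It is {\it positive} if it meets $I$ and {\it negative} otherwise. The model goes back to Dorfman~\cite{D43}, and its applications are surveyed in~\cite{AJS19}. An algorithm is {\it non-adaptive} if it fixes all its tests before seeing any answer.

An $\alpha$-{\it estimate} of $d=|I|$ is an integer $D$ with $d\le D\le\alpha d$. Let $T(n,\alpha,\delta)$ be the least number of tests with which a non-adaptive randomized algorithm finds an $\alpha$-estimate, for every $I$, with probability at least $1-\delta$.

For constant $\alpha$, the work of Damaschke and Sheikh Muhammad~\cite{DM10} and of Bshouty~\cite{B19} gives $T=O(\log(1/\delta)\log n)$. Bshouty, Cheung, Harcos, Hatami and Ostuni~\cite{BCHHO25} obtained $O(\log(1/\delta)\log n/\log\alpha)$ for all $\alpha=1+\Omega(1)$.

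In the other direction, Ron and Tsur~\cite{RT16} and Bshouty~\cite{B19} proved the bound $\Omega(\log n/\log\log n)$, which was improved in~\cite{B23}. Bshouty and Harcos~\cite{BH23}, and independently Cheung, Hatami and Ostuni (see the joint paper~\cite{BCHHO25}), then proved $\Omega(\log n/\log\alpha)$ for $\alpha=1+\Omega(1)$. This is tight for constant $\delta$, but it does not account for small $\delta$ or for small $\eps=\alpha-1$. For these parameters, a bound $\widetilde\Omega(\log(1/\delta)\log n)$ is stated in~\cite{B18},\footnote{See~\cite{B23} for a discussion of an error in that report.} and the bound $\Omega(\eps^{-1}\log(1/\delta))$ is known from the adaptive setting~\cite{BB18}.

We determine $T$ in the whole range of the parameters. Put
$$k:=1+\frac{\ln(1/\delta)}{\min(\ln\alpha,\ \ln^2\alpha)}\qquad\text{and}\qquad K:=\min\left(k,\frac n\alpha\right),$$
with $k=\infty$ when $\delta=0$.

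\begin{theorem}\label{TH1}
For all $1<\alpha\le n$ and $0\le\delta\le1/3$, with absolute implied constants,
$$T(n,\alpha,\delta)=\Theta\left(K\,\frac{\log(2n/K)}{\log(2\alpha)}\right).$$
\end{theorem}

In particular, if $k\le\min(n^{0.99},n/\alpha)$, then $T$ is
$$\Theta\left(\frac{\log(1/\delta)\log n}{\eps^2}\right)\qquad\text{or}\qquad\Theta\left(\frac{\log n}{\log\alpha}+\frac{\log(1/\delta)\log n}{\log^2\alpha}\right),$$
according as $\alpha=1+\eps\le2$ or $\alpha\ge2$. Thus the upper bound of~\cite{BCHHO25} can be improved as well. At both ends of the range of $\alpha$, we find the leading constant. Let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{TH2}
Let $n\to\infty$, and let $\alpha>1$ and $\delta\in(0,1/3]$ depend on $n$.
\begin{enumerate}
\item[(i)] If $\alpha=1+\eps$, $\eps\to0$ and $n/k\to\infty$, then, with $z$ defined by $2\Phi(-z)=\delta$,
$$T(n,\alpha,\delta)=(1+o(1))\,\frac{24}{\pi^2}\,\frac{z^2}{\eps^2}\,\ln\frac nk.$$
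\item[(ii)] If $\alpha\to\infty$ and $\ln(n/k)/\ln\alpha\to\infty$, then
$$T(n,\alpha,\delta)=(1+o(1))\,(1-\delta)\,\rho\!\left(\frac{\ln(1/\delta)}{\ln\alpha}\right)\frac{\ln(n/k)}{\ln\alpha},$$
where $\rho(r)$ is the minimum of $\frac{j(j+1)}{2(j-r)}$ over the integers $j>r$.
\end{enumerate}
\end{theorem}

For example, for $\delta=1/3$ and growing $\alpha=n^{o(1)}$, the exact form of the bound in~\cite{BH23} is $(2/3+o(1))\log n/\log\alpha$. We do not determine the leading constant for fixed $\alpha$.

For the lower bounds, we choose the density of the defective items uniformly on a logarithmic scale, as in~\cite{BH23,BCHHO25}. Those papers show that two nearby densities usually give identical answers. This is no longer true when there are many tests at each scale, so we need a measure of information that can be summed over the tests. For a detection problem, Bshouty~\cite{B26} uses entropy in this role. The natural measure for estimation is Fisher information. For independent answers, its integral over all scales is $\pi^2/6$ per test; see Pettie and Wang~\cite{PW21} and Azimi-Abarghouyi~\cite{A26}. However, overlapping tests have dependent answers, and Fisher information is not subadditive in general.

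To overcome this, we reveal the defective items in continuous time, and we produce the higher density by speeding up a clock attached to each item. The speeds may be chosen adaptively, since the answers depend only on the final readings of the clocks. We let each item follow the optimal schedule of the smallest still-negative test that contains it. The resulting cost is at most that of disjoint tests. For large $\alpha$, we use a common schedule and a queueing argument.

Section~\ref{S2} fixes the notation, and Section~\ref{S3} contains the main lemmas. The lower bounds are proved in Section~\ref{S4} and the upper bounds in Section~\ref{S5}.

\section{Definitions and Notation}\label{S2}

The set of items is $X=[n]$. We count tests in the worst case and do not restrict the running time.\footnote{The definition in~\cite{BH23} asks for polynomial time and for $D<\alpha d$. Our lower bounds apply to it a fortiori.} We may assume that tests are non-empty. We write $L=\ln(1/\delta)>1$, $a=\ln\alpha$, $\eps=\alpha-1$ and $r=L/a$. Then $k=\Theta(L/\eps^2)$ for $\alpha\le2$, and $k=\Theta(1+r)$ for $\alpha\ge2$. Also $z^2=\Theta(L)$, and $z^2\sim2L$ as $\delta\to0$.

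The {\it overlap} of two distributions is $\ov(P,P')=\int\min(dP,dP')$, which is one minus their total variation distance. It cannot decrease when the same map is applied to both distributions, and $P(S)+P'(\overline S)\ge\ov(P,P')$ for every event $S$.

We use the functions
$$J(x)=\frac{x^2}{e^x-1},\qquad\Psi(v)=2\Phi(-\sqrt v/2),\qquad R(\kappa)=\sum_{1\le j<\kappa}\left(1-\frac j\kappa\right).$$
The first satisfies
\begin{equation}\label{zeta}
\int_0^\infty J(x)\,\frac{dx}x=\frac{\pi^2}6.
\end{equation}
The second is convex and decreasing, and $\Psi(v)=\E\min(1,e^{\sqrt vG-v/2})$ for a standard normal $G$. The third is an increasing bijection from $[1,\infty)$ to $[0,\infty)$, and it equals $(\kappa-1)/2$ at the integers. Since $R(\kappa)=\max_{j\ge0}(j-j(j+1)/(2\kappa))$, its inverse is $\rho$. Hence $\rho$ is continuous, $\rho(0)=1$, and $\rho(r)\sim2r$ as $r\to\infty$. It follows that $\rho(r')/\rho(r)\to1$ uniformly as $|r'-r|/(1+r)\to0$.

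In proving Theorem~\ref{TH2}, we may pass to subsequences. So we assume there that $\delta\to\delta_0\in[0,1/3]$ and $r\to r_0\in[0,\infty]$.

\section{Preliminary Results}\label{S3}

Throughout this section, $Q_1,\ldots,Q_m$ are fixed tests with $|Q_1|\le\cdots\le|Q_m|$. For $t>0$, let $I_t$ contain each item independently with probability $1-e^{-t}$, and let $P_t$ be the distribution of the answers on $I_t$. We compare $P_t$ with $P_{\beta t}$, where $\beta=1+\gamma>1$. Put $x_i=t|Q_i|$.

Consider the following process in time $s\in[0,1]$. Each item $j$ has an independent exponential threshold $\xi_j$ of rate $t$, and a clock that starts at $0$. Initially all tests are {\it open}. An item is {\it active} if it lies in an open test. The clock of an active item $j$ runs at speed $1+u_j(s)$. When it reaches $\xi_j$, the item {\it fires} and all tests containing it close. The {\it history} is the list of the fired items and their firing times. It has at most $m$ entries.

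A {\it rule} $u$ specifies $u_j(s)\ge0$ as a bounded measurable function of $s$ and the history before $s$, with $u_j(s)=0$ for inactive items. Let $H_u$ be the distribution of the history. For any family $f_j(s)$ of such functions, put
$$N(f)=\sum_{j\text{ fires at }s}f_j(s)\qquad\text{and}\qquad A(f)=t\sum_j\int_0^1f_j(s)\,ds.$$
By memorylessness, an active item fires at rate $t(1+u_j(s))$. We use two standard facts about point processes~\cite{Br81}. First,
\begin{equation}\label{density}
\frac{dH_u}{dH_0}=\exp\big(N(\ln(1+u))-A(u)\big).
\end{equation}
Second, under $H_u$, the variable $N(f)-A((1+u)f)$ has mean $0$ and variance $\E A((1+u)f^2)$.

Call $u$ {\it admissible} if, for every history and every $j$, we have $\int_0^1u_j(s)ds\le\gamma$, with equality whenever $j$ is active at time $1$.

\begin{lemma}\label{clock}
If $u$ is admissible, then $\ov(P_t,P_{\beta t})\ge\ov(H_0,H_u)$.
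\end{lemma}
\begin{proof}
An item that fired has $\xi_j\le\beta$. If a test is open at time $1$, then the clocks of all its items reached $\beta$ without firing. So the closed tests are exactly those that meet $\{j:\xi_j\le\beta\}$, a set distributed as $I_{\beta t}$. Thus the map that sends a history to its closed tests takes $H_u$ to $P_{\beta t}$. In the same way, it takes $H_0$ to $P_t$.\qed
\end{proof}

Let $\sigma_i$ be the time at which $Q_i$ closes, or $\infty$ if it stays open. Define
$$g_x(s)=\frac{e^{xs}-1}{e^x-1}\qquad\text{and}\qquad W_i(\sigma)=x_i\int_0^{\min(\sigma,1)}g'_{x_i}(s)^2\,ds.$$
On $[0,1]$ we have $g_x'\le1+x$, so $W_i\le x_i(1+x_i)$. Direct integration gives
\begin{equation}\label{cost}
x\int_0^1e^{-xs}g'_x(s)^2\,ds=J(x).
\end{equation}
Under any rule the speeds are at least $1$, so $\Pr[\sigma_i>s]\le e^{-x_is}$ for $s\le1$. Therefore $\E W_i(\sigma_i)\le J(x_i)$.

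\begin{lemma}\label{greedy}
There is an admissible rule $u$ such that, for every history,
$$A(u^2)\le\gamma^2\sum_iW_i(\sigma_i)\qquad\text{and}\qquad A(u^3)\le\gamma^3\sum_i(1+x_i)W_i(\sigma_i).$$
\end{lemma}
\begin{proof}
The {\it owner} of an active item $j$ is the open test $Q_i\ni j$ of least index. Put $u_j(s)=\gamma g'_{x_i}(s)$, where $Q_i$ is the current owner, until $\int_0^su_j$ reaches $\gamma$. Afterwards put $u_j(s)=0$.

For fixed $s$, the number $g_x(s)$ is the slope of the concave function $y\mapsto y^s$ between $1$ and $e^x$. So it is non-increasing in $x$. As long as $j$ is active and $\int_0^su_j<\gamma$, consider the difference $\int_0^su_j-\gamma g_{x_i}(s)$. It starts at $0$ and is constant between changes of owner. It cannot decrease at a change, because the new owner is at least as large as the old one. Since $g_x(1)=1$, an item that stays active has $\int_0^1u_j=\gamma$. Thus $u$ is admissible.

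To get the inequalities, charge each item to its current owner. The test $Q_i$ owns at most $|Q_i|$ items before time $\sigma_i$, and none afterwards.\qed
\end{proof}

In particular, the Kullback--Leibler divergence of $P_t$ from $P_{\beta t}$ is at most $\E_{H_0}A(u-\ln(1+u))\le\frac12\gamma^2\sum_iJ(x_i)$. Letting $\gamma\to0$ shows that the Fisher information of $P_t$ about $\ln t$ is at most $\sum_iJ(x_i)$, which is its value for disjoint tests. Our main lemma gives corresponding bounds on the overlap.

\begin{lemma}\label{Main}
Let $v=\gamma^2\sum_iJ(x_i)$ and $w=\gamma^3\sum_ix_ie^{-x_i/3}$.
\begin{enumerate}
\item[(a)] $\ov(P_t,P_{\beta t})\ge\exp(-v/8-\sqrt v/2)$.
\item[(b)] For each $\eta>0$ there is $C_\eta$, depending only on $\eta$, such that for $t\le1$,
$$\ov(P_t,P_{\beta t})\ge\Psi(v)-\eta-C_\eta w.$$
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $u$ be the rule of Lemma~\ref{greedy}, put $y=u/2$, and take expectations under $H_y$. Let $f=\ln(1+y)$ and $\tilde f=\ln(1+y/(1+y))$. By (\ref{density}),
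\begin{align*}
\ln\frac{dH_y}{dH_0}&=U+A\big((1+y)f-y\big),&U&:=N(f)-A((1+y)f),\\
\ln\frac{dH_y}{dH_u}&=\tilde U+A\big(y-(1+y)\tilde f\big),&\tilde U&:=A((1+y)\tilde f)-N(\tilde f).
\end{align*}
Both $(1+y)f-y$ and $y-(1+y)\tilde f$ are at most $y^2/2$. Both $(1+y)f^2$ and $(1+y)\tilde f^2$ are at most $y^2$. Also $\E A(y^2)\le v/4$. So $U$ and $\tilde U$ have mean $0$ and variance at most $v/4$, and the positive part of each has mean at most $\sqrt v/4$. By Jensen's inequality,
$$\ov(H_0,H_u)=\E\exp\left(-\max\left(\ln\frac{dH_y}{dH_0},\ \ln\frac{dH_y}{dH_u}\right)\right)\ge e^{-v/8-\sqrt v/2}.$$
Now apply Lemma~\ref{clock}.

(b) Assume $\eta<1/2$. We first set aside the items that lie in many relevant tests. Give item $j$ the weight $\omega_j=\sum_{i:j\in Q_i}e^{-x_i/3}$, so that $t\sum_j\omega_j=w/\gamma^3$. Call $j$ {\it heavy} if $\omega_j>1/\gamma$, and {\it light} otherwise. There are at most $w/(t\gamma^2)$ heavy items.

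Modify the rule $u$ by setting $u_j=0$ for heavy $j$. The inequalities of Lemma~\ref{greedy} still hold. Under $H_u$, the answers now have the distribution $P'$ obtained by using the parameter $t$ for heavy items and $\beta t$ for light items. The divergence of the Poisson law of mean $t$ from that of mean $\beta t$ is $t(\gamma-\ln\beta)\le t\gamma^2/2$. By Pinsker's inequality, the total variation distance between $P'$ and $P_{\beta t}$ is therefore at most $\sqrt w/2\le\eta+w/\eta$. Hence
\begin{equation}\label{heavy}
\ov(P_t,P_{\beta t})\ge\ov(H_0,H_u)-\eta-w/\eta.
\end{equation}

From now on we run the process with the rule $0$, so we may take $\sigma_i=\min_{j\in Q_i}\xi_j$. Let $W=\gamma^2\sum_iW_i(\sigma_i)$, and let $\overline W$ be its conditional mean given the thresholds of the heavy items. By (\ref{cost}), $\E\overline W=v$. We claim that
\begin{equation}\label{conc}
\E(W-\overline W)^2=O(w).
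\end{equation}
Let a superscript $(j)$ mean that $\xi_j$ is replaced by $\infty$. Then
$$0\le W^{(j)}-W\le{\bf 1}[\xi_j\le1]\cdot\gamma^2\sum_{i:j\in Q_i}W_i(\sigma_i^{(j)}),$$
and the indicator is independent of the sum. As $t\le1$, we have $\Pr[\sigma_i^{(j)}>s]\le e^{1-x_is}$ for $s\le1$. So, by (\ref{cost}),
$$\E\big[W_i(\sigma_i^{(j)})^2\big]\le e\,x_i(1+x_i)J(x_i)=O(e^{-2x_i/3}).$$
Minkowski's inequality gives $\E(W^{(j)}-W)^2=O(t\gamma^4\omega_j^2)$, which is $O(t\gamma^3\omega_j)$ for light $j$. By the Efron--Stein inequality, the left side of (\ref{conc}) is at most the sum of these terms over the light items. This proves (\ref{conc}).

Finally, we compare the likelihood ratio with a log-normal variable by Lindeberg's method. Let $\varphi:[0,\infty)\to[0,1]$ be smooth and concave, with $0\le\min(1,y)-\varphi(y)\le\eta$ and with $\varphi(y)=\min(1,y)$ outside $[1/2,2]$. For $q\ge0$ put $F(y,q)=\E\varphi(ye^{\sqrt qG-q/2})$. Then
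$$0\le F(y,q)\le\min(1,y),\qquad F(1,q)\ge\Psi(q)-\eta,\qquad F_q=\tfrac12y^2F_{yy},$$
and $|y^3F_{yyy}|\le\sup_y|y^3\varphi'''(y)|=O_\eta(1)$.

Let $Z_s$ and $V_s$ be the density (\ref{density}) and the quantity $A(u^2)$, computed up to time $s$. Put $q_s=\overline W+\eta-V_s$. Let $\tau$ be the first time at which $q_s=0$, or $1$ if there is none. Since $V_1\le W$, (\ref{conc}) gives $\Pr[\tau<1]=O(w/\eta^2)$.

Given the heavy thresholds and the past, an active light item $j$ still fires at rate $t$, and its firing multiplies $Z_s$ by $1+u_j$. A heavy firing leaves $Z_s$ unchanged. So before time $\tau$ the drift of $F(Z_s,q_s)$ is
$$t\sum_j\Big(F(Z_s(1+u_j),q_s)-F-Z_su_jF_y-\tfrac12Z_s^2u_j^2F_{yy}\Big),$$
where the omitted arguments are $(Z_s,q_s)$. Since $u_j\ge0$, Taylor's theorem shows that the $j$th term is $O_\eta(u_j^3)$. Moreover, $\E A(u^3)\le\gamma^3\sum_i(1+x_i)J(x_i)=O(w)$. Therefore
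\begin{align*}
\ov(H_0,H_u)=\E\min(1,Z_1)&\ge\E F(Z_\tau,q_\tau)-\Pr[\tau<1]\\
&\ge\E F(1,\overline W+\eta)-O_\eta(w)\\
&\ge\Psi(v+\eta)-\eta-O_\eta(w),
\end{align*}
where the last step uses the convexity of $\Psi$. We have $\Psi(v+\eta)\ge\Psi(v)-\sqrt\eta$. Together with (\ref{heavy}), this proves (b) with $2\eta+\sqrt\eta$ in place of $\eta$, which suffices.\qed
\end{proof}

The next lemma is the counterpart of Lemma~\ref{Main} for large $\beta$.

\begin{lemma}\label{queue}
Let $\beta\ge2$, $\ell=\ln(2\beta)$ and $\kappa\ge1$. If $\ln t$ is uniform on an interval of length $\Lambda$, then
$$\E_t\,\ov(P_t,P_{\beta t})\ge\left(1-\frac{m\ell}{\kappa\Lambda}\right)e^{-\ell R(\kappa)}\,\ell^{\,1-\lceil\kappa\rceil}.$$
\end{lemma}
\begin{proof}
Let every active clock show $s$ at time $s\le1/2$, and $e^{\ell(2s-1)}/2$ at time $s>1/2$. In the second half, the speed is $2\ell$ times the reading, which is at least $1$. The final reading is $\beta$. So this defines an admissible rule $u$.

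Write $\xi_j=\zeta_j/t$, where the $\zeta_j$ are standard exponential variables independent of $t$. Put $y_i=\ln\min_{j\in Q_i}\zeta_j$ and $\theta=\ln(\beta t)$. The test $Q_i$ closes when the clocks show $\beta e^{y_i-\theta}$. This happens in the second half exactly when $0\le\theta-y_i<\ell$. Every firing closes at least one test, so (\ref{density}) gives
\begin{equation}\label{prod}
\max\left(1,\frac{dH_u}{dH_0}\right)\le\prod_{i:\ 0\le\theta-y_i<\ell}\ell\,e^{\ell-(\theta-y_i)}.
\end{equation}

Fix the $y_i$. Call $\theta$ {\it bad} if, for some $j\ge1$, the interval $(\theta-j\ell/\kappa,\theta]$ contains at least $j$ of them, counted with multiplicity. The bad set has measure at most $m\ell/\kappa$. This is a form of Riesz's rising sun lemma: regard the $y_i$ as arrival times at a single server that needs time $\ell/\kappa$ per customer. The server is busy at every bad $\theta$, and its total busy time is $m\ell/\kappa$.

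If $\theta$ is not bad, then the $j$th closest $y_i\le\theta$ is at distance at least $j\ell/\kappa$ from $\theta$. The product in (\ref{prod}) is then at most $\ell^{\lceil\kappa\rceil-1}e^{\ell R(\kappa)}$. Since $\ov(H_0,H_u)$ is the mean under $H_u$ of the reciprocal of the left side of (\ref{prod}), Lemma~\ref{clock} completes the proof.\qed
\end{proof}

\section{The Lower Bound}\label{S4}

We now prove the lower bounds in both theorems. Fix $\eta\in(0,1]$ and a sufficiently small $c=c(\eta)>0$. We choose $\beta$ and a range for $t$ as follows:
\begin{align*}
\alpha\le2:&\quad\beta=1+(1+\eta)\eps,&&\frac L{c\eps^2n}\le t\le c,&&\Lambda=\ln\frac{c^2\eps^2n}L;\\
\alpha>2:&\quad\beta=8\alpha,&&\frac L{cn}\le t\le\frac1\beta,&&\Lambda=\ln\frac{cn}{8\alpha L}.
\end{align*}
When $\Lambda>0$, we draw $\ln t$ uniformly from the corresponding interval, whose length is $\Lambda$.

\begin{lemma}\label{reduce}
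Suppose that $\Lambda>0$ and that an algorithm finds an $\alpha$-estimate with probability at least $1-\delta$. Then, in expectation over $t$ and the seed of the algorithm,
$$\E\,\ov(P_t,P_{\beta t})\le\delta\left(1+\frac\eta4+\min\left(1,\frac{\ln\beta}\Lambda\right)\right)\le\frac94\delta\le e^{-L/4}.$$
\end{lemma}
\begin{proof}
We first find, for each $t$ in the range, a number $y$ such that
\begin{equation}\label{sep}
\Pr[|I_t|>y]+\Pr[|I_{\beta t}|\le\alpha y]\le\eta\delta/4.
\end{equation}
Let $p=1-e^{-t}$ and $p'=1-e^{-\beta t}$. If $\alpha\le2$, then $p'\le3p$, $p\ge t/2$ and $p'-p\ge(\beta-1)te^{-3t}\ge(1+\eta/2)\eps p$. Take $y=(1+\eta\eps/12)np$, so that $\alpha y\le np'-\eta\eps np/3$. If $\alpha>2$, then $p\le t$ and $p'\ge5\alpha t$, and we take $y=2nt$. In both cases, Chernoff's bound shows that the two probabilities are $\exp(-\Omega(\eta^2L/c))$. This gives (\ref{sep}) for small $c$.

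Let $f_+(t)$ and $f_-(t)$ be the probabilities that the output on $I_t$ is too large and too small, respectively. Then $f_+(t)+f_-(t)\le\delta$ for every $t>0$. For each seed, $\ov(P_t,P_{\beta t})\le P_t[D>\alpha y]+P_{\beta t}[D\le\alpha y]$. By (\ref{sep}), the mean of this over the seed is at most $f_+(t)+f_-(\beta t)+\eta\delta/4$. Shifting $\ln t$ by $\ln\beta$ changes the mean of $f_-$ by at most $\delta\min(1,\ln\beta/\Lambda)$. This proves the first inequality. The last one holds because $\delta\le1/3$.\qed
\end{proof}

Consider an algorithm that makes $m$ tests. For $\alpha\le2$, put
\begin{equation}\label{vbar}
\bar v=\frac{\pi^2}6\cdot\frac{\gamma^2m}\Lambda,\qquad\text{where }\gamma=(1+\eta)\eps.
\end{equation}
By (\ref{zeta}), the quantity $v$ of Lemma~\ref{Main} satisfies $\E v\le\bar v$. Similarly, $\E w\le3\gamma^3m/\Lambda\le2\gamma\bar v$. Both bounds in that lemma are convex and decreasing in $v$. So Jensen's inequality and Lemma~\ref{reduce} give
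\begin{align}
\exp(-\bar v/8-\sqrt{\bar v}/2)&\le9\delta/4\le e^{-L/4},\label{LD}\\
\Psi(\bar v)&\le\delta+2\eta+(\ln\beta)/\Lambda+2C_\eta\gamma\bar v.\label{CLT}
\end{align}

\begin{proof}[lower bound in Theorem~\ref{TH1}]
We may assume $\delta>0$, since $K=n/\alpha$ for all sufficiently small $\delta$. Take $\eta=1$. Clearly $m\ge1$.

Let $\alpha\le2$. There is an absolute constant $c_0\in(0,1/2)$ such that $\Lambda\ge\frac12\ln(2n/k)$ whenever $k\le c_0n$. In that case (\ref{LD}) gives $\bar v=\Omega(L)$, and so $m=\Omega(k\log(2n/k))$. If $k>c_0n$, we must show that $T=\Omega(n)$. Increase $\alpha$ and $\delta$ continuously towards $2$ and $1/3$. This does not increase $T$. Unless $n=O(1)$, we reach $k=c_0n$, where the previous case applies.

Let $\alpha>2$. We first show that $m=\Omega(K)$. Put $d=\lceil n/\alpha\rceil-1$. If $m\ge d/2$, we are done. Otherwise, pick one item from each test. A uniformly random $d$-set contains all these items with probability at least $((d-m)/n)^m\ge(4\alpha)^{-m}$. It then gives the same answers as $[n]$. Since $\alpha d<n$, no output is correct for both sets. So $2\delta\ge(4\alpha)^{-m}$, and $m=\Omega(k)$.

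This proves the bound if $n/K\le\alpha^C$, where $C$ is a large absolute constant. Otherwise $K=k$, and $L\le k\alpha$ gives $\Lambda\ge\frac12\ln(n/k)$. Apply Lemma~\ref{queue} with $\ell=\ln(16\alpha)$ and $\kappa=1+\lfloor L/(16\ell)\rfloor=\Theta(k)$. Here
$$e^{-\ell R(\kappa)}\ell^{1-\kappa}\ge e^{-2\ell(\kappa-1)}\ge e^{-L/8}.$$
By Lemma~\ref{reduce}, $1-m\ell/(\kappa\Lambda)\le e^{-1/8}$. Hence $m=\Omega(k\ln(n/k)/a)$.\qed
\end{proof}

\begin{proof}[lower bounds in Theorem~\ref{TH2}]
For fixed $\eta$, in both parts we have $\Lambda\ge(1-o(1))\ln(n/k)$ and $(\ln\beta)/\Lambda\to0$. We let $n\to\infty$ first and then $\eta\to0$.

(i) If $\delta_0=0$, then (\ref{LD}) gives $\bar v\ge(8-o(1))L=(4-o(1))z^2$. If $\delta_0>0$, then either $\bar v\ge4z^2$, or $\bar v=O(1)$ and (\ref{CLT}) gives $\Psi(\bar v)\le\Psi(4z^2)+2\eta+o(1)$. In all cases $\bar v/(4z^2)$ is at least $1$ in the limit. Now solve (\ref{vbar}) for $m$.

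(ii) Here $\ell\sim a$. If $r_0=0$, then Lemmas~\ref{queue} and~\ref{reduce} with $\kappa=1$ give $1-m\ell/\Lambda\le\delta+\eta+o(1)$. This suffices, since $\rho(r)\to1$.

If $r_0>0$, then $\delta\to0$. Take $\kappa=\rho((1-\eta)r)=O(r)$. Then $\ell R(\kappa)+\kappa\ln\ell\le(1-\eta+o(1))L$, and the same lemmas give
$$1-\frac{m\ell}{\kappa\Lambda}\le\frac94e^{-(\eta-o(1))L}=o(1).$$
Thus $m\ge(1-o(1))\rho((1-\eta)r)\ln(n/k)/a$.\qed
\end{proof}

\section{The Upper Bound}\label{S5}

The algorithm makes the tests of up to three procedures in parallel, for small, intermediate and large $d$. It examines them in this order and returns the first estimate offered. The procedures are built from known tools: elimination of the items in negative tests (see~\cite{AJS19}, and~\cite{BHZ20} for related deterministic bounds), linear counting~\cite{WVT90}, and tests of geometrically spaced densities~\cite{DM10}. The following two lemmas are proved in the Appendix.

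\begin{lemma}\label{small}
Let $0<\eps\le1$ and $1\le b\le\eps n$. There is a procedure with $O((b/\eps)\ln(en/b))$ tests that, with probability at least $1-e^{-b}$, either returns a $(1+\eps)$-estimate or correctly reports that $d>b/\eps$. For $\eps=1$, it never fails.
\end{lemma}

\begin{lemma}\label{middle}
Let $0<\eps\le1$, $b\ge2$ and $M=\lceil b/\eps^2\rceil$. There is a procedure with $M$ tests that, for $d\ge b/\eps$ and with probability at least $1-2e^{-\Omega(b)}$, either returns a $(1+\eps)$-estimate or correctly reports that $d>M/2$.
\end{lemma}

We now describe the third procedure. A test of {\it rate} $p$ contains each item independently with probability $1-e^{-p}$, so it is negative with probability $e^{-dp}$. A {\it grid} of step $h$ on an interval consists of independent tests, one for each rate $e^{ih}$, $i\in\mathbb Z$, in that interval.

For real $y>0$, let $\Pi(y)$ be the likelihood of the observed answers with $y$ in place of $d$. Following the likelihood-ratio construction of interval estimates (cf.~\cite{H68}), the procedure returns
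$$D=\big\lfloor\sup\{y\le n:\Pi(y)>\Pi(y/\alpha)\}\big\rfloor,\qquad\text{where }\sup\emptyset=0.$$
Both $-x$ and $\ln(1-e^{-x})$ are concave in $\ln x$, so $\Pi(y)/\Pi(y/\alpha)$ is non-increasing in $y$. Hence the failure probability is at most
\begin{equation}\label{fail}
\Pr[\Pi(\alpha d)\ge\Pi(d)]+\Pr[\Pi(d/\alpha)\ge\Pi(d)].
\end{equation}
Let $0<\lambda<1$. By Markov's inequality, each of these two terms is at most the product over the tests of
$$\Gamma_\lambda(x)=(1-e^{-x})^\lambda(1-e^{-\alpha x})^{1-\lambda}+e^{-\lambda x-(1-\lambda)\alpha x},$$
where $x=dp$ for the first term and $x=dp/\alpha$ for the second. Since $\Gamma_\lambda\le1$, we may omit any factors from the product.

\begin{proof}[upper bounds in Theorems~\ref{TH1} and~\ref{TH2}]
Split $[n]$ into $O(n/\alpha)$ blocks of size at most $\lfloor\alpha\rfloor$ and test each block. The number of positive blocks times $\lfloor\alpha\rfloor$ is always an $\alpha$-estimate. So we may assume that $K=k\le n/\alpha$.

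\medskip\noindent{\it The case $\alpha\le2$.}
Fix $\eta\in(0,1)$. Let $b$ be a large enough multiple of $L$, depending on $\eta$, that $M/2\ge k$ and the procedures of Lemmas~\ref{small} and~\ref{middle} fail with total probability at most $\eta\delta$. If $M>n$, we test all items individually, using $O_\eta(k)$ tests. Otherwise both lemmas apply. Since $\eps\ln(1/\eps)=O(1)$, the two procedures use
\begin{equation}\label{extra}
O_\eta\big(k+\eps k\ln(n/k)\big)
\end{equation}
tests, and they leave only the case $d>k$. For this case we use a grid of step $h$ on $[e^{-B}/n,e^B/k]$. It has at most $(\ln(n/k)+2B)/h+1$ tests, and it includes every rate $p=e^{ih}$ with $e^{-B}\le dp\le e^B$.

For Theorem~\ref{TH1}, take $\eta=1/2$ and $B=1$. For $1/e\le x\le1$,
$$\Gamma_{1/2}(x)\le1-\tfrac12(e^{-x/2}-e^{-\alpha x/2})^2=1-\Omega(\eps^2).$$
So (\ref{fail}) is at most $\delta/2$ for a suitable $1/h=O(k)$, as required.

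For Theorem~\ref{TH2}(i), fix $\nu>0$ and take $1/h=(1+\nu)24z^2/(\pi^2\eps^2)$. By (\ref{zeta}), there is $B=B(\nu)$ such that, for large $n$ and all $k<d\le n$,
\begin{equation}\label{info}
a^2\sum_{p:\ e^{-B}\le dp\le e^B}J(dp)\ge(1+\nu/2)\,4z^2.
\end{equation}
Suppose that $\delta_0=0$. Taylor expansion gives $-\ln\Gamma_{1/2}(x)\sim a^2J(x)/8$, uniformly on compact subsets of $(0,\infty)$. So (\ref{fail}) is at most $2\exp(-(1+\nu/3)z^2/2)=o(\delta)$.

Suppose that $\delta_0>0$. Let $Y$ be the contribution to $\ln(\Pi(\alpha^{\pm1}d)/\Pi(d))$ of a test with $dp=x$. For $y\in[d/2,2d]$, the first three derivatives of its log-likelihood with respect to $\ln y$ are $O(x)$ for a negative answer and $O(e^{-x/4})$ for a positive one. These answers have probabilities $e^{-x}$ and at most $x$. So, up to errors $O(a^3xe^{-x/4})$, the quantities $\E Y$, $\operatorname{Var}Y$ and $\E|Y|^3$ equal $-a^2J(x)/2$, $a^2J(x)$ and $0$. These errors sum to $O(a^3/h)=o(1)$ over the grid. By the Berry--Esseen theorem and (\ref{info}), uniformly in $d$, (\ref{fail}) equals
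$$\Psi\Big(a^2\sum_pJ(dp)\Big)+o(1)\le2\Phi\big(-z\sqrt{1+\nu/2}\big)+o(1).$$

In both cases, (\ref{fail}) is eventually at most $(1-\eta)\delta$ for some fixed $\eta>0$. Use this $\eta$ for the first two procedures. Their cost (\ref{extra}) is $o(k\ln(n/k))$. Letting $\nu\to0$ proves Theorem~\ref{TH2}(i).

\medskip\noindent{\it The case $\alpha>2$.}
Fix $\eta\in(0,1/12]$, and suppose that $\alpha$ exceeds a large constant $\alpha_0(\eta)$. If $k\ge\alpha$, apply Lemma~\ref{small} with accuracy parameter $1$ and $b=k/\alpha$. Otherwise, make the single test $[n]$. This costs $O(1+(k/\alpha)\ln(n/k))$ tests, never fails, and leaves only the case $d>k/\alpha$. Put
$$\kappa=\rho((1+4\eta)r+\eta),\qquad h=(1-2\eta)a/\kappa,\qquad\lambda=1-\eta,$$
and use a grid of step $h$ on $[1/(\alpha n),\alpha^2/k]$. It has at most $(\ln(n/k)+3a)/h+1$ tests.

In each term of (\ref{fail}), the values of $x$ form a progression of ratio $e^h$ that spans $[1/\alpha,1]$. For $\alpha^{\eta-1}\le x\le1$,
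$$\Gamma_\lambda(x)\le x^\lambda+e^{-\eta\alpha^\eta}\le2x^\lambda\le(\alpha^\eta x)^\lambda.$$
For $1\le j<\kappa$, the $j$th smallest such $x$ satisfies $\alpha^\eta x\le\alpha^{-(1-2\eta)(1-j/\kappa)}$. Keeping only these factors, we see that (\ref{fail}) is at most
\begin{equation}\label{large}
2\alpha^{-(1-3\eta)R(\kappa)}\le2\alpha^{-r-\eta/2}=2\delta\alpha^{-\eta/2}\le\delta.
\end{equation}
Since $\kappa=O(k)$ and $\ln(n/k)\ge a$, the choice $\eta=1/12$ proves Theorem~\ref{TH1} for $\alpha>\alpha_0(1/12)$. For smaller $\alpha>2$, use the algorithm for $\alpha=2$.

If $\delta_0=0$, letting $\eta\to0$ proves Theorem~\ref{TH2}(ii). If $\delta_0>0$, then $\kappa=O(1)$, and we take $\eta<\delta_0/2$. Arrange the $m\to\infty$ tests of the grid on a circle in the order of their rates, and omit a uniformly random arc of $\lfloor(\delta-\eta)m\rfloor$ tests. The tests used in (\ref{large}) lie among $O(1)$ consecutive ones, so all of them survive with probability $1-\delta+\eta-o(1)$. The failure probability is therefore at most $\delta-\eta+o(1)$, and the number of tests is multiplied by $1-\delta+\eta+o(1)$. Let $\eta\to0$.\qed
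\end{proof}

\section*{Appendix}

\begin{proof}[of Lemma~\ref{small}]
Make the test $[n]$. For each $q\in\{1,2,4,\ldots\}$ with $q\le b/\eps$, make $m_q$ further tests, each containing every item independently with probability $1/(2q)$. Let $D_0\ge d$ be the number of items that lie in no negative test. Return $D_0$ if $D_0\le(1+\eps)b/\eps$, and otherwise report that $d>b/\eps$. This can fail only if $1\le d\le b/\eps$ and $D_0>(1+\eps)d$.

Let $q\le d<2q$ and $s=\lfloor\eps d\rfloor+1$, so that $\eps q<s\le2q$. In case of failure, some set $S$ of $s$ non-defective items meets no negative test. A test of level $q$ avoids $I$ and meets a given $S$ with probability
$$\left(1-\frac1{2q}\right)^d\left(1-\left(1-\frac1{2q}\right)^s\right)\ge\frac1e\left(1-\frac1e\right)\frac s{2q}\ge\frac s{9q}.$$

For $q\le b$, take $m_q=\lceil45(q/\eps)\ln(en/q)\rceil$. There are at most $(en/q)^{4q}$ pairs $(I,S)$, and each causes failure with probability at most $(en/q)^{-5q}$. So some choice of the tests works for all pairs, and we fix such a choice. For $\eps=1$ there are no other levels.

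For $q>b$, take $m_q=\lceil9q\ln(en/(\eps q))+9b/\eps\rceil$. For a fixed $I$, the failure probability is at most $(en/s)^se^{-m_qs/(9q)}\le e^{-b}$.

There are $O(\ln(e/\eps))=O(\ln(en/b))$ levels with $q>b$. The terms of $m_q$ other than $9b/\eps$ sum geometrically, so $\sum_qm_q=O((b/\eps)\ln(en/b))$.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{middle}]
Put each item into one of $M$ tests, uniformly and independently, and let $S$ be the number of positive tests. Then $\E S=\mu(d)$, where $\mu(y)=M(1-(1-1/M)^y)$. Let $Y=\mu^{-1}(S)\in[0,\infty]$. Return $\lfloor Y/(1-\eps/3)\rfloor$ if $Y\le2M/3$, and otherwise report that $d>M/2$.

Suppose that $b/\eps\le d\le M$, and place the defective items one at a time. Up to sign, the $j$th increment of the Doob martingale of $S$ is $(1-1/M)^{d-j}$ times the centered indicator that the $j$th item lands in an already positive test. So the increments are bounded by $1$, and their conditional variances sum to at most $d^2/M$. Freedman's inequality~\cite{F75} gives
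$$\Pr[|S-\mu(d)|\ge y]\le2\exp\left(-\frac{y^2}{2d^2/M+2y/3}\right).$$
For $y=\eps d/48$, this is $2e^{-\Omega(b)}$. Since $\mu'\ge1/16$ on $[0,2M]$, outside this event we have $|Y-d|<\eps d/3$. A returned value is then a $(1+\eps)$-estimate, and $Y>2M/3$ implies $d>M/2$.

If $d>M$, apply the same bound to a fixed $M$-subset of $I$. Further defective items can only increase $Y$. So $Y>2M/3$ with the required probability, and the report is correct.\qed
\end{proof}

\end{document}
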